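\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\atr{{\mathsf{ATR_0}}}
\newcommand\aca{{\mathsf{ACA_0}}}
\newcommand{\PI}{\boldsymbol\Pi}
\newcommand{\SIGMA}{\boldsymbol\Sigma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\nil}{{\langle\rangle}}
\newcommand{\cov}{\operatorname{cov}}
\numberwithin{equation}{section}

\begin{document}
\title[Analytic Measurability without Forcing]{Analytic Measurability in Second-Order Arithmetic, without Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B30 (primary), 03F35, 28A05 (secondary)}
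\keywords{reverse mathematics, analytic set, Lebesgue measure, wellfounded tree, Fatou's lemma}

\begin{abstract}
Aguilera, Kouptchinsky, and Yokoyama proved that, over $\atr$, all analytic sets are Lebesgue-regular if and only if $\SIGMA^1_1$-Induction holds. Their proof uses class forcing over nonstandard models of set theory. We give a short proof by one recursion along a wellfounded tree. It also yields their theorem that the measurability of analytic sets is equivalent to $\PI^1_1$-Comprehension.
\end{abstract}
\maketitle

\section{Introduction}\label{SectIntro}
Lusin \cite{Lu17} proved in 1917 that analytic sets are Lebesgue-measurable. We are concerned with the axioms of second-order arithmetic that this theorem requires. In that setting, an \textit{analytic} set is a class of reals defined by a $\SIGMA^1_1$ formula.

The inner measure $\lambda_*(A)$ is the supremum of the measures of the compact subsets of $A$, and the outer measure $\lambda^*(A)$ is the infimum of the measures of its open supersets. A weak theory need not prove that these numbers exist, so Lusin's theorem has two forms. We call $A\subset[0,1]$ \textit{Lebesgue-regular} if for every $\varepsilon>0$ there are a compact $K$ and an open $U$ with
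\begin{equation}\label{eqRegular}
K\subset A\subset U\quad\text{and}\quad \lambda(U)-\lambda(K)<\varepsilon.
\end{equation}
This is the sense in which the equation $\lambda_*(A)=\lambda^*(A)$ is both proved and applied in \cite{AKY}. We call $A$ \textit{Lebesgue-measurable} if, in addition, the common value $\lambda(A)$ exists as a real number.

Measure theory in weak systems was studied by Yu and Simpson \cite{YS90} and by Brown, Giusto, and Simpson \cite{BGS02}. Yu \cite{Yu93} proved the measurability of Borel sets in the system $\atr$ of Arithmetical Transfinite Recursion; for later work on Borel sets, see Simpson \cite{Si09} and Westrick \cite{We}. Simpson \cite{Simpson} asked whether $\atr$ can also handle analytic sets. Aguilera, Kouptchinsky, and Yokoyama answered with the next two theorems, the first of which is their main result.

\begin{theorem}[\cite{AKY}]\label{TheoremRegular}
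Over $\atr$, these statements are equivalent:
\begin{enumerate}
\item every analytic subset of $[0,1]$ is Lebesgue-regular;
\item the schema of $\SIGMA^1_1$-Induction.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{AKY}]\label{TheoremMeasurable}
Over $\atr$, these statements are equivalent:
\begin{enumerate}
\item every analytic subset of $[0,1]$ is Lebesgue-measurable;
\item the schema of $\PI^1_1$-Comprehension.
\end{enumerate}
\end{theorem}

The hard implication is the one from induction to regularity. Its proof in \cite{AKY}, the only earlier one we know of, builds an illfounded model of $V=L$ by the method of pseudohierarchies and develops random forcing as a class forcing over it. It then shows that random reals compute no new ordinals, and uses the Spector--Gandy theorem and overspill to exhaust a coanalytic set in measure. We prove both theorems with no models, forcing, randomness, or hyperarithmetical theory. We do not need Yu's theorem either, as the argument measures only open and closed sets.

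The idea is to attach to an analytic set $A$ and a rational $r$ an explicit tree $S_r$. A path through $S_r$ gives a compact subset of $A$ of measure at least $r$. If there is no path, recursion along $S_r$ gives an open superset of $A$ of measure at most $r+\varepsilon$. Having a path is a $\SIGMA^1_1$ property, so $\SIGMA^1_1$-Induction finds a $k$ such that $S_{k/n}$ has a path and $S_{(k+1)/n}$ has none. Regularity follows.

The ingredients have the following sources. The sets that define $S_r$, and the compact set obtained from a path, come from the usual proof of Choquet's capacitability theorem \cite{Ch59}; see also \cite[\S30]{Ke95}. That proof chooses a path by comparing outer measures of analytic sets, which are not available to us. We replace these choices by a recursion on a wellfounded tree, as is done in the constructive proof of Lusin's separation theorem \cite[2E]{Mo09}. Each step of the recursion applies Fatou's lemma for open sets. An effective form of this lemma is due to Conidis \cite{Co12}, and our proof of it is a variant of one that Bienvenu, Muchnik, Shen, and Vereshchagin \cite[\S3]{BMSV} derive from a suggestion of Bauwens. For the reversals we keep the idea of \cite{AKY}, which is to use analytic initial segments of $[0,1]$, and shorten the verifications.

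After the preliminaries in \S\ref{SectPrelim}, we prove the reversals in \S\ref{SectReversals} and regularity in \S\ref{SectRegularity}. Measurability and subsets of $\mathbb{R}$ are treated in \S\ref{SectConclusion}.

\section{Preliminaries and notation}\label{SectPrelim}
Our reference for second-order arithmetic is Simpson \cite{Simpson}. The theory $\aca$ has comprehension and induction for arithmetical formulas, and $\atr$ adds that arithmetical operations can be iterated along any wellorder. \textit{$\SIGMA^1_1$-Induction} is the schema
\[\phi(0)\wedge\forall k\,\big(\phi(k)\to\phi(k+1)\big)\to\forall k\,\phi(k)\]
for $\SIGMA^1_1$ formulas $\phi$. All formulas may have set parameters, and those that define classes of reals are assumed to respect equality of reals.

Throughout this section we reason in $\aca$. This theory proves that bounded sequences of reals have suprema and infima \cite[III.2]{Simpson}, and it proves the Heine--Borel theorem for countable covers of a closed interval \cite[IV.1]{Simpson}.

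\subsection{Trees}
We write $|s|$ for the length of $s\in\N^{<\N}$ and $\nil$ for the empty sequence. The sequences $s^\frown k$ are the \textit{children} of $s$. The notation $t\leq s$ means that $|t|=|s|$ and $t(i)\leq s(i)$ for all $i<|s|$. For each $s$ there are only finitely many such $t$.

A tree is \textit{wellfounded} if it has no infinite path. We use two standard facts. Every infinite, finitely branching tree has a path (K\"onig's lemma \cite[III.7.2]{Simpson}). The Kleene--Brouwer order of a wellfounded tree, in which each node comes after its children, is a wellorder \cite[V.1.3]{Simpson}. Induction on a wellfounded tree $S$ will be used in the following form:
\begin{equation}\label{eqTreeInduction}
\text{if $P\subset S$ is a set and each $s\in P$ has a child in $P$, then $P=\varnothing$.}
\end{equation}
Indeed, starting in $P$ and always passing to the least child in $P$ would give a path through $S$.

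\subsection{Analytic sets}
We represent analytic sets by Suslin schemes of intervals.

\begin{lemma}\label{LemmaScheme}
Let $A\subset[0,1]$ be analytic. There is a family $(F_t:t\in\N^{<\N})$, each member of which is empty or a closed rational interval, such that $F_{t^\frown k}\subset F_t$ for all $t,k$ and
\begin{equation}\label{eqScheme}
x\in A\leftrightarrow\exists g\in\N^\N\,\forall n\,(x\in F_{g\res n}).
\end{equation}
\end{lemma}
\begin{proof}
Write $0.X$ for the real with binary expansion $X$. Kleene's normal form theorem \cite[V.1.4]{Simpson} gives an arithmetical $\theta$ such that, for all $X\in2^\N$,
\[0.X\in A\leftrightarrow\exists h\in\N^\N\,\forall n\,\theta(X\res n,h\res n).\]
Given $t$ of length $n$, write $t(i)=2\tau(i)+\sigma(i)$ with $\sigma(i)\in\{0,1\}$. Let $F_t$ be $[0.\sigma,\,0.\sigma+2^{-n}]$ if $\theta(\sigma\res m,\tau\res m)$ holds for all $m\leq n$, and let it be empty otherwise. For $g=2h+X$, a real $x$ lies in every $F_{g\res n}$ exactly when $x=0.X$ and $\forall n\,\theta(X\res n,h\res n)$. Every $x\in[0,1]$ has a binary expansion, so \eqref{eqScheme} follows.
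\end{proof}

\subsection{Measure theory of open and closed sets}\label{SectMeasure}
An open set $U\subset[0,1]$ is coded by a set of relatively open rational intervals whose union is $U$. Its measure $\lambda(U)$ is the supremum of the lengths of finite unions of these intervals. Measures, and codes for finite intersections and countable unions, are uniformly arithmetical in the given codes. A closed, or compact, set is a complement $K=[0,1]\setminus U$, and $\lambda(K)=1-\lambda(U)$. We need only the following facts.
\begin{enumerate}
\item[(M1)] On sets that are open or closed, $\lambda$ is monotone, and it agrees with length for finite unions of rational intervals.
\item[(M2)] If $U,V$ are open, then $\lambda(U\cup V)+\lambda(U\cap V)=\lambda(U)+\lambda(V)$.
\item[(M3)] If the $U_n$ are open, then $\lambda(\bigcup_nU_n)=\sup_n\lambda(U_0\cup\dots\cup U_n)$. If the $K_n$ are closed and decreasing, then $\lambda(\bigcap_nK_n)=\inf_n\lambda(K_n)$.
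\end{enumerate}
For open sets, (M1) follows from the Heine--Borel theorem, (M2) follows by taking limits from the case of finite unions of intervals, and (M3) is immediate from the definition. The assertions involving closed sets follow by taking complements and using (M2).

A nonempty closed set $K$ has a largest element. Indeed, the condition $K\cap[q,1]\neq\varnothing$ is arithmetical by Heine--Borel, and the supremum of the rationals $q$ satisfying it is $\max K$.

The next lemma is the form of Fatou's lemma that we shall iterate (cf.\ \cite{Co12,BMSV}).

\begin{lemma}\label{LemmaFatou}
There is an arithmetical operation on codes that assigns to each rational $\delta>0$ and each sequence of open sets $U_k$ an open set $V=\cov_\delta(U_k:k\in\N)$ such that
\begin{enumerate}
\item\label{FatouCover} if $x\in U_k$ for all sufficiently large $k$, then $x\in V$; and
\item\label{FatouMeasure} $\lambda(V)\leq\sup_k\lambda(U_k)+\delta$.
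\end{enumerate}
\end{lemma}
\begin{proof}
For $m\geq k$, put $U_{k,m}=U_k\cap\dots\cap U_m$. Let $m_k$ be the least $m\geq k$ such that
\[\lambda(U_{k,m})\leq\inf_{l\geq k}\lambda(U_{k,l})+2^{-k-1}\delta.\]
Put $V_k=U_{k,m_k}$ and $V=\bigcup_kV_k$. This definition is arithmetical, and \eqref{FatouCover} is clear.

For \eqref{FatouMeasure}, fix $n$ and let $l=\max(m_0,\dots,m_n)$. If $k\leq n$ and $W\supset U_l$ is open, then $V_k\cap W\supset U_{k,l}$. By (M1) and (M2),
\[\lambda(W\cup V_k)-\lambda(W)=\lambda(V_k)-\lambda(V_k\cap W)\leq2^{-k-1}\delta.\]
Adding $V_0,\dots,V_n$ to $U_l$ one at a time therefore gives
\[\lambda(U_l\cup V_0\cup\dots\cup V_n)\leq\lambda(U_l)+\delta\leq\sup_k\lambda(U_k)+\delta.\]
As $n$ was arbitrary, \eqref{FatouMeasure} follows from (M3).
\end{proof}

\section{Reversals}\label{SectReversals}
Both reversals use a union of intervals of the form $[0,q]$. A compact subset of such a union lies in a single one of the intervals, because it is empty or has a largest element.

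\begin{lemma}\label{LemmaReversalInd}
Over $\aca$, the Lebesgue-regularity of all analytic subsets of $[0,1]$ implies $\SIGMA^1_1$-Induction.
\end{lemma}
\begin{proof}
Suppose that $\phi$ is $\SIGMA^1_1$, that $\phi(0)$ and $\forall k\,(\phi(k)\to\phi(k+1))$ hold, and that $\phi(n)$ fails. Consider the analytic set
\[A=\bigcup\big\{[0,k/n]:k<n\wedge\phi(k)\big\}.\]
Let $K\subset A\subset U$ with $K$ compact and $U$ open. There is $k<n$ with $\phi(k)$ and $K\subset[0,k/n]$. Then $\phi(k+1)$ holds, so $k+1<n$ and $[0,(k+1)/n]\subset U$. Thus $\lambda(U)-\lambda(K)\geq1/n$, and $A$ is not regular.
\end{proof}

\begin{lemma}\label{LemmaReversalComp}
Over $\aca$, the Lebesgue-measurability of all analytic subsets of $[0,1]$ implies $\PI^1_1$-Comprehension.
\end{lemma}
\begin{proof}
It suffices to show that $\{i:\phi(i)\}$ exists when $\phi(i)$ is $\exists Z\,\theta(i,Z)$ with $\theta$ arithmetical. For finite $E\subset\N$, put $w(E)=\sum_{i\in E}3^{-i-1}$, and call $E$ \textit{good} if $\exists Y\,\forall i\in E\,\theta(i,Y_i)$. The set
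\[A=\bigcup\big\{[0,w(E)]:E\text{ is good}\big\}\]
is analytic. By the observation above, $\alpha=\lambda(A)$ is the least upper bound of the numbers $w(E)$ with $E$ good.

Call a finite set $E$ \textit{$i$-close} if $\alpha-3^{-i-2}<w(E)\leq\alpha$. Given $i$, take a good $i$-close set $E$. If $i\in E$, then $\phi(i)$ holds. Conversely, if $\phi(i)$ holds, then $E\cup\{i\}$ is good, so $w(E\cup\{i\})\leq\alpha$ and hence $i\in E$. Moreover, all $i$-close sets agree at $i$: if two finite sets first differ at $j\leq i$, their weights differ by at least $3^{-j-1}/2>3^{-i-2}$. Therefore $\phi(i)$ holds if and only if some $i$-close set contains $i$. This condition is arithmetical in $\alpha$.
\end{proof}

\section{Proof of regularity}\label{SectRegularity}
We now reason in $\atr$. Fix an analytic set $A\subset[0,1]$ and a family $(F_t)$ as in Lemma \ref{LemmaScheme}.

\begin{definition}
For $s\in\N^{<\N}$ and rational $r\geq0$, let
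\[C_s=\bigcup_{t\leq s}F_t\qquad\text{and}\qquad S_r=\big\{s\in\N^{<\N}:\lambda(C_s)\geq r\big\}.\]
\end{definition}

Each $C_s$ is a finite union of closed rational intervals, and the family of all $S_r$ exists by arithmetical comprehension. Since $C_{s^\frown k}\subset C_s$, each $S_r$ is a tree. Note that $S_0=\N^{<\N}$ and that $S_r$ is empty for $r>1$.

\subsection{Compact subsets}
\begin{lemma}\label{LemmaInner}
If $S_r$ has a path, then there is a compact $K\subset A$ with $\lambda(K)\geq r$.
\end{lemma}
\begin{proof}
Let $f$ be a path and put $K=\bigcap_nC_{f\res n}$. By (M3), $\lambda(K)\geq r$. If $x\in K$, then
\[\big\{t:t\leq f\res|t|\ \wedge\ x\in F_t\big\}\]
is a finitely branching tree with nodes of every length. By K\"onig's lemma it has a path, so $x\in A$ by \eqref{eqScheme}.
\end{proof}

\subsection{Open supersets}
This is the only step that needs transfinite recursion.

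\begin{lemma}\label{LemmaOuter}
If $S_r$ is wellfounded and $\varepsilon>0$ is rational, then there is an open $U\supset A$ with $\lambda(U)\leq r+\varepsilon$.
\end{lemma}
\begin{proof}
We define an open set $U_s$ for every $s\in\N^{<\N}$. If $s\notin S_r$, then $\lambda(C_s)<r$. In this case let $U_s$ be the first finite union of open rational intervals, in a fixed enumeration, such that
\begin{equation}\label{eqOutside}
C_s\subset U_s\quad\text{and}\quad\lambda(U_s)<r.
\end{equation}
The family of these sets exists by arithmetical comprehension. For $s\in S_r$, let
\begin{equation}\label{eqInside}
U_s=\cov_{2^{-|s|-1}\varepsilon}\big(U_{s^\frown k}:k\in\N\big).
\end{equation}
By Lemma \ref{LemmaFatou}, this is an arithmetical recursion along the Kleene--Brouwer order of $S_r$, so the whole family $(U_s)$ exists by $\atr$. We show that $U=U_\nil$ works by applying \eqref{eqTreeInduction} to two arithmetically defined sets.

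To bound the measure, let
\[P=\big\{s:\lambda(U_s)>r+2^{-|s|}\varepsilon\big\}.\]
By \eqref{eqOutside}, $P\subset S_r$. If $s\in S_r$ has no child in $P$, then \eqref{eqInside} and Lemma \ref{LemmaFatou}\eqref{FatouMeasure} give
\[\lambda(U_s)\leq\big(r+2^{-|s|-1}\varepsilon\big)+2^{-|s|-1}\varepsilon=r+2^{-|s|}\varepsilon,\]
so $s\notin P$. Hence $P$ is empty, and $\lambda(U_\nil)\leq r+\varepsilon$.

To see that $A\subset U_\nil$, let $x\in A$, take $g$ as in \eqref{eqScheme}, and let
\[Q=\big\{s:g\res|s|\leq s\ \wedge\ x\notin U_s\big\}.\]
Suppose $s\in Q$. Then $x\in F_{g\res|s|}\subset C_s$ and $x\notin U_s$, so $s\in S_r$ by \eqref{eqOutside}. By \eqref{eqInside} and Lemma \ref{LemmaFatou}\eqref{FatouCover}, there are arbitrarily large $k$ with $x\notin U_{s^\frown k}$. For any such $k\geq g(|s|)$, we have $s^\frown k\in Q$. Hence $Q$ is empty. In particular $\nil\notin Q$, which means that $x\in U_\nil$.
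\end{proof}

\subsection{The use of induction}
\begin{lemma}\label{LemmaRegular}
If $\SIGMA^1_1$-Induction holds, then $A$ is Lebesgue-regular.
\end{lemma}
\begin{proof}
Fix $n\geq1$. The $\SIGMA^1_1$ formula ``$S_{k/n}$ has a path'' is true for $k=0$ and false for $k=n+1$. By $\SIGMA^1_1$-Induction, there is $k$ such that $S_{k/n}$ has a path and $S_{(k+1)/n}$ is wellfounded. Lemma \ref{LemmaInner} gives a compact $K\subset A$ with $\lambda(K)\geq k/n$. Lemma \ref{LemmaOuter}, with $\varepsilon=1/n$, gives an open $U\supset A$ with $\lambda(U)\leq(k+2)/n$. Thus $\lambda(U)-\lambda(K)\leq2/n$.
\end{proof}

\section{Conclusions}\label{SectConclusion}
Lemmata \ref{LemmaReversalInd} and \ref{LemmaRegular} prove Theorem \ref{TheoremRegular}.

One direction of Theorem \ref{TheoremMeasurable} is Lemma \ref{LemmaReversalComp}. For the other, use $\PI^1_1$-Comprehension to form the set of rationals $r\geq0$ such that $S_r$ has a path, and let $\alpha$ be its supremum. For every $\varepsilon>0$, Lemmata \ref{LemmaInner} and \ref{LemmaOuter} give a compact $K\subset A$ with $\lambda(K)>\alpha-\varepsilon$ and an open $U\supset A$ with $\lambda(U)<\alpha+\varepsilon$. With (M1), this shows that $A$ is measurable and $\lambda(A)=\alpha$.

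The same two lemmata show what remains of Lusin's theorem without the extra induction.

\begin{corollary}
The following is a theorem of $\atr$. If $A\subset[0,1]$ is analytic and $0\leq p<q$ are rational, then $A$ has a compact subset of measure at least $p$ or an open superset of measure at most $q$. In particular, $A$ is Lebesgue-measurable as soon as one of $\lambda_*(A)$ and $\lambda^*(A)$ exists as a real number.
\end{corollary}
\begin{proof}
Apply Lemma \ref{LemmaInner} if $S_p$ has a path, and Lemma \ref{LemmaOuter} with $\varepsilon=q-p$ if it has none.
\end{proof}

Finally, we recover the extension to the real line given in \cite{AKY}. Open sets may now have infinite measure, and a compact set is measured inside any rational interval containing it.

\begin{theorem}[\cite{AKY}]
Assume $\atr$ and $\SIGMA^1_1$-Induction, and let $A\subset\mathbb{R}$ be analytic. Either $A$ has compact subsets of arbitrarily large measure, or for each $\varepsilon>0$ there are a compact $K$ and an open $U$ satisfying \eqref{eqRegular}. Under $\PI^1_1$-Comprehension, $\lambda(A)$ exists in $[0,\infty]$.
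\end{theorem}
\begin{proof}
In Lemma \ref{LemmaScheme}, write reals as $z+0.X$ with $z\in\mathbb{Z}$, let an additional first entry of $t$ code $z$, and put $F_\nil=\mathbb{R}$. Then $C_s$ is still a finite union of closed rational intervals for $s\neq\nil$, and $\nil$ belongs to every $S_r$. In Lemma \ref{LemmaFatou}, put $V=\mathbb{R}$ when $\sup_k\lambda(U_k)=\infty$. The proofs of Lemmata \ref{LemmaInner} and \ref{LemmaOuter} now apply unchanged. If every $S_r$ has a path, the first alternative holds by Lemma \ref{LemmaInner}. Otherwise, $S_N$ is wellfounded for some $N\in\N$. The proof of Lemma \ref{LemmaRegular} then applies with $k=Nn$ in place of $k=n+1$, and the proof of Theorem \ref{TheoremMeasurable} applies with $\alpha\leq N$.
\end{proof}

\end{document}
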